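# A short proof of the quasisymmetric rigidity of the Brownian sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller and Tian proved that two independent Brownian spheres are almost surely not quasisymmetrically equivalent, and that the Brownian sphere almost surely has no nontrivial quasisymmetric automorphism. We give a short proof of both theorems. It rests on one estimate for the Gaussian free field in disjoint annuli, and uses neither metric explorations of Brownian surfaces nor the theory of quasiconformal maps. It applies to the Liouville quantum gravity metric for every $\gamma\in(0,2)$.

## 1. Introduction

A homeomorphism $f:(X,d)\to(X',d')$ is *quasisymmetric* if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
$$\frac{d'(f(x),f(y))}{d'(f(x),f(z))}\le\eta\Big(\frac{d(x,y)}{d(x,z)}\Big)\qquad\text{for all distinct }x,y,z\in X.$$
A *local quasisymmetry* from $X$ to $X'$ is a quasisymmetric homeomorphism from a nonempty open subset of $X$ onto an open subset of $X'$.

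**Theorem 1.** *Let $X,X'$ be independent Brownian spheres. Almost surely:*

*(a) there is no local quasisymmetry from $X$ to $X'$;*

*(b) every local quasisymmetry from $X$ to $X$ is the identity on its domain.*

*In particular, $X$ and $X'$ are not quasisymmetrically equivalent, and $X$ has no nontrivial quasisymmetric automorphism.*

**Theorem 2.** *Let $\gamma\in(0,2)$. Let $h,h'$ be independent whole-plane Gaussian free fields (GFFs), with $\gamma$-Liouville quantum gravity (LQG) metrics $D_h,D_{h'}$. Then (a) and (b) hold almost surely for $X=(\mathbb C,D_h)$ and $X'=(\mathbb C,D_{h'})$.*

### Previous work

Troscheit [T] showed that the Brownian sphere has no quasisymmetric embedding into a doubling space. Theorem 1 is due to Miller and Tian [MT, Theorems 1.1 and 1.2]. Their argument also gives the local form above, and Theorem 2 for $\gamma=\sqrt{8/3}$. It is the only earlier proof I know of, and it has two steps.

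1. A quasisymmetric map is quasiconformal in the LQG coordinates. This step estimates conformal moduli of metric bands in the Brownian plane. It uses the Markov property of filled metric balls, estimates from [MT2], space-filling SLE, Teichmüller's modulus theorem and the Heinonen–Koskela theorem [HK].
2. A quasiconformal map has an invertible differential almost everywhere. Near such a point, certain patterns of distance ratios in the two surfaces must match. Two near-independence lemmas for the GFF and a union bound exclude this.

### What is new

I keep Miller and Tian's plan: find a point where the map has a derivative in the LQG coordinates, then compare distance ratios near it. The use of bump functions and of a union bound over the image point also follows [MT]. There are three simplifications.

- **One estimate serves both steps.** Lemma 3 concerns a single ratio of distances in an arbitrary family of disjoint Euclidean annuli. It is proved here from the Markov property of the GFF.
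- **Counting replaces the metric bands and their moduli.** Lemma 5 only counts how many intervals of a family contain a given number.
- **One nonzero partial derivative is enough.** We test the map on three collinear points at a time (Lemma 7). A direct covering argument supplies such a derivative (Lemma 6), so no theorem on quasiconformal maps is needed.

Nothing in these steps is special to $\gamma=\sqrt{8/3}$. To my knowledge, Theorem 2 is new for the other values of $\gamma$. No result of [MT] or [MT2] is used.

## 2. Standard facts

We write $B(x,r)$ for an open Euclidean disc and $|E|$ for the Lebesgue measure of a set. "Almost surely" means outside a measurable null set. Fix $\gamma\in(0,2)$.

**The field** (see [S] and [MS1, §2.2]). We normalise the whole-plane GFF $h$ to have average zero on the unit circle. Modulo additive constants, its law is invariant under translations and dilations. For a test function $\psi$ of integral zero,
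$$\operatorname{Var}\,(h,\psi)=\sup\Big\{\Big(\int\phi\psi\Big)^2:\ \phi\text{ smooth},\ \int|\nabla\phi|^2\le2\pi\Big\}.\tag{1}$$

For a bounded domain $A$, let $h^A$ be the projection of $h$ onto $H_0^1(A)$. It is a zero-boundary GFF on $A$, extended by zero, and $h-h^A$ is harmonic in $A$. The *Markov property* says that for disjoint $A_1,\dots,A_N$ the fields $h^{A_1},\dots,h^{A_N}$ and $h-\sum_kh^{A_k}$ are independent, the last being taken modulo constants. By the Cameron–Martin theorem, adding a function in $C_c^\infty(A)$ to $h^A$ gives an equivalent law.

**Gaussian concentration** (Borell–TIS, [AT, Theorem 2.1.1]). Let $Z$ be the supremum of a continuous centred Gaussian process on a compact metric space, with all variances at most $\sigma^2$. Then $\mathbb EZ<\infty$, and $\mathbb P(Z>\mathbb EZ+t)\le e^{-t^2/(2\sigma^2)}$ for $t>0$.

**The metric** ([GM, Theorem 1.2 and Remark 1.5]). Almost surely $D_h$ is a length metric inducing the Euclidean topology. Write $D_h(u,v;O)$ for the infimum of the lengths of paths from $u$ to $v$ in an open set $O$.

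- *Locality.* $D_h(\cdot,\cdot;O)$ is determined by $h|_O$.
- *Weyl scaling.* Adding a continuous function $g$ to the field multiplies the length element by $e^{\xi g}$, where $\xi=\xi(\gamma)>0$.
- *Covariance.* Translating or dilating the field translates or dilates the metric, up to a constant factor.

The metric is also defined, with these properties, for a zero-boundary GFF and for a GFF plus a continuous function on a domain. Nearly shortest paths between points close to $x$ stay close to $x$. Locality and Weyl scaling therefore give:

> **(L)** If two such fields differ by a continuous function on an open set, their metrics are bi-Lipschitz equivalent near each point of that set.

**Basic estimates** ([DFGPS, Theorems 1.7–1.9]).

- There is a deterministic $\beta>0$ such that the identity map $(\mathbb C,|\cdot|)\to(\mathbb C,D_h)$ is almost surely locally $\beta$-Hölder.
- If $S$ is a closed annulus inside an open set $O$, then $\sup_{u,v\in S}D_h(u,v;O)$ has a finite second moment. (It has moments of every order below $4d_\gamma/\gamma^2$, where $d_\gamma>2$.)
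- The $D_h$-distance between two disjoint circles has finite moments of all positive and negative orders.

**Quasisymmetric maps** ([H, Proposition 10.6 and Theorem 11.3]). Inverses and compositions of quasisymmetric maps are quasisymmetric. If the domain is connected, one can take $\eta(t)=M\max(t^\alpha,t^{1/\alpha})$ for some $M,\alpha\ge1$.

As in [MT], we also use the identification of the Brownian sphere with the $\sqrt{8/3}$-LQG sphere. It is recalled in Section 6.

## 3. An estimate for disjoint annuli

Let $A(z,r)=\{w:r<|w-z|<16r\}$, and define
$$W(z,r)=\frac{\sup\big\{D_h(u,v;\{w:4r<|w-z|<14r\}):\ |u-z|,|v-z|\in[5r,13r]\big\}}{D_h\big(\partial B(z,2r),\partial B(z,3r)\big)}.$$
This ratio does not depend on the additive constant of $h$, so its law does not depend on $z$ or $r$. By Cauchy–Schwarz and the basic estimates, $\mathbb EW(z,r)<\infty$.

A path from $\overline{B(z,r)}$ to the complement of $B(z,5r)$ meets both circles in the denominator. Hence
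$$D_h(u,v)\le W(z,r)\,D_h(w,u)\quad\text{whenever }|w-z|\le r\text{ and }|u-z|,|v-z|\in[5r,13r].\tag{2}$$

**Lemma 3.** *There is $\Lambda<\infty$, and for each $H\ge1$ there is $q=q(H)\in(0,1)$, with the following property. For any $N$ deterministic disjoint annuli $A_k=A(z_k,r_k)$, the variables $W_k=W(z_k,r_k)$ satisfy*
$$\text{(i)}\quad\mathbb P\Big(\sum_{k=1}^N\log(1+W_k)>\Lambda N\Big)\le2e^{-6N},\qquad\text{(ii)}\quad\mathbb P\Big(\min_{k\le N}W_k\ge\frac1H\Big)\le2q^N.$$

*Proof.* As in the usual near-independence arguments for the GFF, such as [GM, Lemma 2.7], we separate off the harmonic part. No constant below depends on $N$ or on the annuli.

Let $g=h-\sum_kh^{A_k}$. Define $W_k^\circ$ like $W_k$, using the field $h^{A_k}$. The $W_k^\circ$ are i.i.d., with a law that does not depend on the annuli, and they are independent of $g$ modulo constants. Put
$$S_k=\{w:2r_k\le|w-z_k|\le14r_k\},\qquad\omega_k=\xi\max_{u,v\in S_k}\big(g(u)-g(v)\big).$$
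Both the numerator and the denominator of $W_k$ can be computed from paths in $S_k$. So Weyl scaling gives
$$e^{-\omega_k}W_k^\circ\le W_k\le e^{\omega_k}W_k^\circ.\tag{3}$$

We claim that for some constant $L$,
$$\mathbb P\Big(\sum_k\omega_k>LN\Big)\le e^{-6N}.\tag{4}$$
The sum is the supremum of the centred Gaussian process $\xi\sum_k(g(u_k)-g(v_k))$, indexed by all choices of $u_k,v_k\in S_k$. On $A_k$ we have $g=h-h^{A_k}$, so every $\omega_k$ has one and the same law, with finite mean. The expected supremum is therefore a constant times $N$. By Gaussian concentration, it suffices to show that the variances are $O(N)$.

By the mean value property, $g(u_k)-g(v_k)=(g,\psi_k)$, where $\psi_k$ is the difference of two radial bump functions of mass one and radius $r_k/2$, centred at $u_k$ and $v_k$. The function $\psi_k$ is supported in $A_k$, has integral zero, and satisfies $\|\psi_k\|_2\le C/r_k$. The Poincaré inequality on $A_k$, Cauchy–Schwarz and disjointness give, for smooth $\phi$,
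$$\Big|\int\phi\sum_k\psi_k\Big|\le C'\sum_k\|\nabla\phi\|_{L^2(A_k)}\le C'\sqrt N\,\|\nabla\phi\|_{L^2(\mathbb C)}.$$
By the Markov property and (1), $\operatorname{Var}\,(g,\sum_k\psi_k)\le\operatorname{Var}\,(h,\sum_k\psi_k)=O(N)$. This proves (4).

(i) By (3) and independence, $\mathbb E[e^{-\omega_1}]\,\mathbb EW_1^\circ\le\mathbb EW_1<\infty$. So $\mu=\mathbb E(1+W_1^\circ)$ is finite. Markov's inequality gives
$$\mathbb P\Big(\prod_k(1+W_k^\circ)>(e^6\mu)^N\Big)\le e^{-6N}.$$
Since $\log(1+W_k)\le\omega_k+\log(1+W_k^\circ)$, we may take $\Lambda=L+6+\log\mu$.

(ii) We first show that $p=\mathbb P(W_1^\circ\ge e^{-2L}/H)$ is less than $1$. Take a smooth $\phi$, compactly supported in $\{r_1<|w-z_1|<4r_1\}$ and equal to $1$ on $\{2r_1\le|w-z_1|\le3r_1\}$. Adding $t\phi$ to $h^{A_1}$ multiplies $W_1^\circ$ by $e^{-\xi t}$. For large $t$, the result is below $e^{-2L}/H$ with positive probability. By Cameron–Martin, $p<1$.

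Now condition on $g$ modulo constants. If $\sum_k\omega_k\le LN$, then at least $N/2$ indices have $\omega_k\le2L$. For each of them, $W_k\ge1/H$ forces $W_k^\circ\ge e^{-2L}/H$. So the probability in (ii) is at most $e^{-6N}+p^{N/2}$. Take $q=\max(e^{-6},\sqrt p)$. ∎

## 4. Every local quasisymmetry has a nonzero partial derivative

Let $\rho_n=6\cdot16^{-n}$ and $\Gamma_n(x)=\partial B(x,\rho_n)$. For a length metric $d$ on $\mathbb C$ inducing the Euclidean topology, put
$$\theta_n^d(x)=\log\frac{\max_{w\in\Gamma_n(x)}d(x,w)}{\min_{w\in\Gamma_n(x)}d(x,w)}.$$
Call $d$ *tame* if there are $\Lambda,\beta>0$ such that, for every $x\in\mathbb C$ and all sufficiently large $N$ (depending on $x$),
$$\sum_{n=1}^N\theta_n^d(x)\le\Lambda N\qquad\text{and}\qquad\max_{w\in\Gamma_N(x)}d(x,w)\le e^{-\beta N}.\tag{5}$$

**Lemma 4.** *Almost surely, $D_h$ is tame.*

*Proof.* The second bound follows from Hölder continuity.

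For the first, apply Lemma 3(i) to the disjoint annuli $A(z,16^{-n})$, $1\le n\le N$, for each $z\in16^{-N}\mathbb Z[i]$ with $|z|\le N$. There are $O(N^2\,256^N)$ such points, and $256<e^6$. By Borel–Cantelli, almost surely, for all large $N$ and all these $z$,
$$\sum_{n=1}^N\log\big(1+W(z,16^{-n})\big)\le\Lambda N.$$
Given $x$ and a large $N$, choose such a $z$ with $|x-z|\le16^{-N}$. For $n\le N$ and $u,v\in\Gamma_n(x)$, inequality (2) gives
$$D_h(x,v)\le D_h(x,u)+D_h(u,v)\le\big(1+W(z,16^{-n})\big)D_h(x,u).$$
Thus $\theta_n^{D_h}(x)\le\log(1+W(z,16^{-n}))$, and we sum over $n$. ∎

The rest of this section is deterministic.

**Lemma 5.** *Let $d,d'$ be tame, let $U$ be a disc, and let $f:(U,d)\to(U',d')$ be a quasisymmetric homeomorphism onto an open set $U'\subset\mathbb C$. There is $K\ge1$ with the following property. For every $x\in U$ and $\varepsilon>0$, there are $r,s\in(0,\varepsilon)$ and an open set $\Omega\subset U$ with*
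$$B(x,r)\subset\Omega\subset B(x,Kr),\qquad B(f(x),s)\subset f(\Omega)\subset B(f(x),Ks).\tag{6}$$

*Proof.* Choose $\Lambda,\beta$ that work for both metrics. Let $M\max(t^\alpha,t^{1/\alpha})$ be a distortion function for $f^{-1}$. Set $c=\beta/(2\alpha)$, fix an integer
$$k>k_0:=(\Lambda+\log M+\alpha\Lambda)/c,$$
and let $K=16^k$.

Fix $x$ and put $y=f(x)$. Take $n_0\ge1$ so large that $\rho_{n_0}<\varepsilon$ and the closed discs of radius $\rho_{n_0}$ about $x$ and $y$ lie in $U$ and $U'$ respectively. For $n\ge n_0$, define
$$I_n=\{-\log d(x,w):w\in\Gamma_n(x)\},\qquad J_n=\{-\log d(x,f^{-1}(w)):w\in\Gamma_n(y)\}.$$
These are compact intervals, because circles are connected. Their lengths satisfy
$$|I_n|=\theta_n^d(x),\qquad|J_n|\le\log M+\alpha\,\theta_n^{d'}(y).$$
Quasisymmetry, with a fixed third point, also gives $d(x,f^{-1}(w))=O(d'(y,w)^{1/\alpha})$ as $w\to y$. So by (5), $I_n\cup J_n\subset(cn,\infty)$ for all large $n$.

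Let $m(t)=\sum_{n\ge n_0}(\mathbf 1_{I_n}(t)+\mathbf 1_{J_n}(t))$. By (5), for all large $T$,
$$\int_0^Tm(t)\,dt\le\sum_{n_0\le n\le T/c}\big(|I_n|+|J_n|\big)\le k_0T.$$
Hence $m(t)<k$ for some arbitrarily large $t$. Take such a $t$, so large that the ball $G=\{w:d(x,w)<e^{-t}\}$ satisfies $G\subset B(x,\rho_{n_0})$ and $f(G)\subset B(y,\rho_{n_0})$. Since $d$ is a length metric, $G$ is connected.

Let $n$ be the largest integer with $G\subset B(x,\rho_n)$. By connectedness, $G$ meets each of the $k$ circles $\Gamma_j(x)$ with $n<j\le n+k$. Since $m(t)<k$, one of these $j$ has $t\notin I_j$. The interval $I_j$ contains a number greater than $t$, so $I_j\subset(t,\infty)$. This says that $\Gamma_j(x)\subset G$. With $r=\rho_j$, we obtain
$$\partial B(x,r)\subset G\subset B(x,Kr).$$
The same argument, applied to the connected set $f(G)$ and the intervals $J_j$, gives $s<\varepsilon$ with
$$\partial B(y,s)\subset f(G)\subset B(y,Ks).$$

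Since $f$ is an open map, the maximum of $|f-y|$ on $\overline{B(x,r)}$ is attained on the boundary. So $f(B(x,r))\subset B(y,Ks)$. Likewise $f^{-1}(B(y,s))\subset B(x,Kr)$. The set $\Omega=B(x,r)\cup f^{-1}(B(y,s))$ satisfies (6). ∎

Write $\partial_1f(x)=\lim_{t\to0}(f(x+t)-f(x))/t$, with $t$ real. The next lemma also follows from Ntalampekos's extension [N] of the Heinonen–Koskela theorem. Because the discs in (6) are centred at $x$ and $f(x)$, it has a short direct proof, by a covering argument of the kind used in [HK, BKR].

**Lemma 6.** *Let $f:U\to U'$ be a homeomorphism of planar domains with the property in Lemma 5. Then $f\in W^{1,2}_{\mathrm{loc}}(U)$, and $\partial_1f$ exists and is nonzero on a set of positive area.*

*Proof.* Fix a closed square $Q=Q_z=z+[0,\tau]^2\subset U$ and $\varepsilon>0$. For each $x\in Q$, choose $r(x),s(x)<\varepsilon$ and $\Omega(x)$ as in (6).

*A finite cover.* Choose points $x_1,x_2,\dots$ successively, writing $r_j,s_j,\Omega_j$ for the data at $x_j$. As long as the compact set $R_j=Q\setminus\bigcup_{l<j}\Omega_l$ is nonempty, pick $x_j\in R_j$ with $r_j\ge\frac12\sup_{R_j}r$. This process stops. Otherwise some $x$ lies in every $R_j$, and the infinitely many points $x_j\in Q$ are at mutual distances at least $r(x)/2$.

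Pass to a minimal subcover of $Q$, and let $l<j$ be remaining indices. Since $x_j\notin\Omega_l$, we have $r_l\le|x_l-x_j|$. Since $\Omega_l\not\subset\Omega_j$, we have $r_j\le|x_l-x_j|+Kr_l$. Therefore
$$r_l+r_j\le(K+2)|x_l-x_j|,$$
and the discs $B(x_j,r_j/(K+2))$ are disjoint. As $f$ is injective, the same reasoning shows that the discs $B(f(x_j),s_j/(K+2))$ are disjoint. Writing $E^\varepsilon$ for the $\varepsilon$-neighbourhood of $E$, we get
$$\sum_jr_j^2\le(K+2)^2|Q^\varepsilon|,\qquad\sum_js_j^2\le(K+2)^2|f(Q)^\varepsilon|.$$

*Length and area.* A horizontal segment across $Q$ is connected and covered by the open sets $\Omega_j$. So the diameter of its image is at most the sum of $2Ks_j$ over those $j$ for which $B(x_j,Kr_j)$ meets the segment. Integrating over the height gives
$$\int_0^\tau|f(z+\tau+it)-f(z+it)|\,dt\le4K^2\sum_jr_js_j.$$
Apply Cauchy–Schwarz and let $\varepsilon\to0$. With $C=4K^2(K+2)^2$,
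$$\int_0^\tau|f(z+\tau+it)-f(z+it)|\,dt\le C\tau\,|f(Q_z)|^{1/2}.\tag{7}$$

*The derivative.* The averages $f_\tau(z)=\tau^{-2}\int_{Q_z}f$ are $C^1$, and converge to $f$ locally uniformly as $\tau\to0$. By (7), $|\partial_1f_\tau(z)|^2\le C^2\tau^{-2}|f(Q_z)|$. For open sets $V\Subset V'\Subset U$ and small $\tau$, Fubini's theorem gives $\int_V|f(Q_z)|\,dz\le\tau^2|f(V')|$. Hence
$$\int_V|\partial_1f_\tau|^2\le C^2|f(V')|.$$
The same holds for the vertical derivative. By weak compactness, $f\in W^{1,2}(V)$.

A continuous Sobolev function is absolutely continuous on almost every horizontal segment across a square [EG, §4.9.2]. Since $f$ is injective, its derivative along such a segment is nonzero on a set of positive length. Fubini's theorem finishes the proof. ∎

## 5. Independence forbids a nonzero partial derivative

**Lemma 7.** *Let $d$ be any deterministic metric on $\mathbb C$ inducing the Euclidean topology. Almost surely, the following holds for Lebesgue-almost every $x$: no local quasisymmetry $f$ from $(\mathbb C,d)$ to $(\mathbb C,D_h)$, defined near $x$, has a nonzero partial derivative $\partial_1f(x)$.*

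*Proof.* We first define a null event without reference to $f$. We then show that any such $f$ forces it to occur.

*The null event.* Fix $x\in\mathbb C$, $H\in\mathbb N$ and $a\in\mathbb Q[i]\setminus\{0\}$. Let $q=q(H)$ be as in Lemma 3. Choose $\delta=\delta(H)\in(0,1/44)$ so small that $\lambda=1-44\delta$ satisfies $\lambda^4>q$.

For $k\ge1$, label the two numbers $\lambda^k(1\pm6\delta)$ as $s_k$ and $t_k$ in such a way that
$$d(x+\lambda^k,x+s_k)\le d(x+\lambda^k,x+t_k).\tag{8}$$
In a tie, take $s_k<t_k$. Put $r_k=\delta|a|\lambda^k$. For every $y\in\mathbb C$, the annuli $A(y+as_k,r_k)$, $k\ge1$, are disjoint. Indeed, the $k$-th lies in $B(y+a\lambda^k,22r_k)$, and $\lambda(1+22\delta)<1-22\delta$.

Let $Y_N$ be the set of $y\in\frac12r_{2N}\mathbb Z[i]$ with $|y|\le N$. It has $O(N^2\lambda^{-4N})$ elements. Let $E_N$ be the event that some $y\in Y_N$ satisfies
$$W(y+as_k,r_k)\ge1/H\qquad\text{for all }N<k\le2N.$$
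By Lemma 3(ii), $\mathbb P(E_N)=O(N^2\lambda^{-4N}q^N)\to0$. So the event
$$E(x)=\bigcup_{H,a}\{E_N\text{ occurs for all large }N\}$$
has probability zero.

This event depends on $x$ and $d$ only through the choices of labels in (8), so it is jointly measurable in $(x,d,h)$. By Fubini's theorem, almost surely $E(x)$ fails for almost every $x$.

*A nonzero derivative forces $E(x)$.* Suppose that $f$ is $\eta$-quasisymmetric near $x$, and that
$$f(x+t)=y_0+a_0t+o(t)\quad\text{as }t\downarrow0,\qquad a_0\ne0.$$
Choose an integer $H\ge\eta(1)$, and then $a\in\mathbb Q[i]\setminus\{0\}$ with $|a-a_0|\le\delta|a|/8$. For large $N$, choose $y\in Y_N$ with $|y-y_0|\le r_{2N}/2$. If $N$ is large enough, then for all $N<k\le2N$ and $0<t\le2\lambda^k$,
$$|f(x+t)-y-at|\le r_k/2+r_k/4+o(\lambda^k)\le r_k.$$

Put $z=y+as_k$ and
$$w=f(x+s_k),\qquad u=f(x+\lambda^k),\qquad v=f(x+t_k).$$
Since $|a\lambda^k-as_k|=6r_k$ and $|at_k-as_k|=12r_k$, we have $|w-z|\le r_k$ and $|u-z|,|v-z|\in[5r_k,13r_k]$. By (8) and quasisymmetry, followed by (2),
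$$0<D_h(u,w)\le H\,D_h(u,v)\le H\,W(z,r_k)\,D_h(u,w).$$
Thus $W(z,r_k)\ge1/H$ for all $N<k\le2N$. So $E_N$ occurs for all large $N$, and $E(x)$ occurs. ∎

## 6. Proofs of the theorems

**Proof of Theorem 2(a).** By Lemma 4, both metrics are almost surely tame. Condition on $h$, and apply Lemma 7 to the metric $d=D_h$ and the field $h'$. Almost surely, there is a Lebesgue null set outside which no local quasisymmetry from $(\mathbb C,D_h)$ to $(\mathbb C,D_{h'})$ has a nonzero partial derivative $\partial_1f$.

By Lemmas 5 and 6, any local quasisymmetry, restricted to a disc, has such a derivative on a set of positive area. So none exists. ∎

**Proof of Theorem 2(b).** Let $U,V$ be discs with rational centres and radii and disjoint closures. Exchange the zero-boundary parts of $h$ and $h'$ in $V$:
$$h_1=h-h^V+(h')^V,\qquad h_2=h'-(h')^V+h^V.$$
By the Markov property, $h_1$ and $h_2$ are independent whole-plane GFFs modulo constants. Also $h_1=h$ on $U$, and $h_2-h$ is harmonic on $V$. By (L), $D_h$ is locally bi-Lipschitz equivalent to $D_{h_1}$ on $U$ and to $D_{h_2}$ on $V$. Almost surely these statements, and part (a) for $(h_1,h_2)$, hold for all of the countably many pairs $(U,V)$.

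Suppose that a local quasisymmetry $f$ of $(\mathbb C,D_h)$ has $f(x)\ne x$. Choose such a pair with $x\in U$ and $f(x)\in V$. The restriction of $f$ to a small neighbourhood of $x$ is then a local quasisymmetry from $(\mathbb C,D_{h_1})$ to $(\mathbb C,D_{h_2})$. This contradicts (a). ∎

**Proof of Theorem 1.** Rescaling a metric does not affect quasisymmetry, so we may take the spheres to have unit area. The unit-area Brownian sphere has the law of the unit-area $\sqrt{8/3}$-LQG sphere with its metric [MS2, Theorem 1.4]. This metric induces the usual topology on $\mathbb C\cup\{\infty\}$ [MS2, Theorem 1.2]. Up to a constant factor, it is the LQG metric of Section 2 [GM, Corollary 1.4].

Recall the definition of the LQG sphere [DMS, §4], with its two marked points at $0$ and $\infty$. Take a whole-plane GFF $h$ and subtract its averages on the circles centred at $0$. Add an independent continuous radial function on $\mathbb C\setminus\{0\}$, whose $\sigma$-finite law is built from a Bessel excursion measure. To obtain the unit-area sphere, condition the total area to lie in $[1,2]$, an event of finite positive measure, and add the constant that makes the area one.

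After this conditioning, the law of $h$ is absolutely continuous with respect to the GFF law. The field of the sphere differs from $h$ by a continuous function on $\mathbb C\setminus\{0\}$. By (L), the metric of $X$ is locally bi-Lipschitz equivalent to $D_h$ away from $0$ and $\infty$.

Realise $X'$ independently in the same way, with a field $h'$. By absolute continuity, the conclusions of Theorem 2 hold almost surely for $(h,h')$.

Let $f$ be a local quasisymmetry from $X$ to $X'$. All but finitely many points $x$ of its domain satisfy $x,f(x)\notin\{0,\infty\}$. Near such a point, $f$ is a local quasisymmetry from $(\mathbb C,D_h)$ to $(\mathbb C,D_{h'})$, contradicting Theorem 2(a). This proves (a).

If $f$ is a local quasisymmetry from $X$ to itself, the same reasoning and Theorem 2(b) give $f(x)=x$ for all but finitely many $x$ in its domain. By continuity, $f$ is the identity there. This proves (b). ∎
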